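\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ur}{\operatorname{ur}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Residually finite groups with periodic central factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Adian and Olshanskii constructed groups showing that the Schur Theorem has no general analogue for periodicity or for finite rank. We show that similar examples exist among residually finite groups. There is a two-generator torsion-free residually finite group $G$ such that $G/Z(G)$ is periodic and $G'$ contains a free abelian group of infinite rank. The factor $G/Z(G)$ can be taken to be a $p$-group for any odd prime $p$. Alternatively, its section $p$-ranks can all be made finite and bounded by any prescribed function of $p$ that tends to infinity. In particular, a finitely generated torsion-free group may have finite upper $p$-rank for every prime $p$ and yet infinite upper rank. This answers a question of Segal. We also give an elementary amenable example with the latter property.
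\end{abstract}
\maketitle

By the Schur Theorem, a group $G$ with finite central factor $G/Z(G)$ has finite derived group $G'$. Many other finiteness conditions pass from $G/Z(G)$ to $G'$ in suitable classes of groups. Mann proved this for finite exponent, provided that $G/Z(G)$ is locally finite \cite{mann}. Kurdachenko and Shumyatsky proved it for finite rank, provided that $G$ is locally generalized radical \cite{ks}. Here a group is generalized radical if it has an ascending series with locally nilpotent or locally finite factors. In the same class the theorem also holds one prime at a time \cite{bcko}: if $r_p(G/Z(G))$ is finite, then so is $r_p(G')$. The symbol $r_p(K)$ stands for the section $p$-rank of $K$, the supremum of the ranks of its elementary abelian $p$-sections. For recent developments see \cite{cls}.

Some restriction on $G$ is necessary. Adian constructed a non-abelian torsion-free group whose central factor has finite exponent \cite{adian}. An example of Olshanskii, described in \cite{ks}, has central factor of rank two and derived group of infinite rank. Neither group is residually finite, and residual finiteness usually excludes such behaviour. For finite exponent it does so by the solution of the restricted Burnside problem. For finite rank it does so by the following theorem of Mann and Segal \cite[Theorem A]{ms}: \emph{a finitely generated residually finite group of finite upper rank is virtually soluble and minimax}. The upper rank $\ur(K)$ is the supremum of the ranks of the finite quotients of $K$, and the upper $p$-rank $\ur_p(K)$ is the supremum of the ranks of their Sylow $p$-subgroups.

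Our main result shows that both pathologies reappear in residually finite groups as soon as the bounds cease to be uniform. Throughout the paper $f$ is an arbitrary function on the set of primes such that $f(p)\geq2$ and $f(p)\to\infty$.

\begin{theorem}\label{main} There exists a two-generator torsion-free residually finite group $G$ such that $G/Z(G)$ is periodic and $G'\cap Z(G)$ is free abelian of infinite rank. Moreover, either one of the following conditions can be imposed.
\begin{enumerate}
\item[(a)] For a prescribed odd prime $p$, the group $G$ is residually a finite $p$-group and $G/Z(G)$ is a $p$-group.
\item[(b)] For every prime $p$ we have $r_p(G/Z(G))\leq f(p)$ and $\ur_p(G)\leq f(p)$.
\end{enumerate}
\end{theorem}

In case (b) all section $p$-ranks of $G/Z(G)$ are finite, while those of $G'$ are all infinite. The function $f$ cannot be replaced by a constant. Indeed, suppose that $G$ is finitely generated and residually finite and that the numbers $r_p(G/Z(G))$ are bounded. The rank of a finite group exceeds the largest rank of a Sylow subgroup by at most one \cite{gur,luc}. So the Mann--Segal theorem applies to the residually finite group $G/Z(G)$, and $G'$ has finite rank by \cite{ks}.

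Mann and Segal asked in \cite{ms} whether a finitely generated group with all upper $p$-ranks finite must have finite upper rank. Osin observed that the periodic groups of Olshanskii and Osin \cite{oo} are counterexamples. Segal, who reports this in \cite{segal}, records the torsion-free case as an open problem. The group in Theorem \ref{main}(b) is not virtually soluble, so it has infinite upper rank and settles the problem in the negative. Our second result shows that counterexamples exist even among generalized radical groups.

\begin{theorem}\label{second} There exists a two-generator torsion-free residually finite group $G$ which is abelian-by-(locally finite)-by-cyclic, satisfies $\ur_p(G)\leq f(p)$ for every prime $p$, and has infinite upper rank.
\end{theorem}

We do not decide whether the theorem of \cite{ks} extends to locally graded groups whose central factor has finite rank.

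The group in Theorem \ref{main} has the form $F/[N,F]$, where $F$ is free and $F/N$ is periodic, as in \cite[Section 31]{olsh}. We obtain $F/N$ by imposing long power relations while keeping more and more terms of a fixed verbal series. This idea comes from \cite{oo}; see also \cite{osin,sp}. The difficulty is that passing to the residually finite quotient may create unforeseen relations and torsion. We show that at the level of the relation module it creates none. The comparison of $\ell^2$-dimensions used for this purpose is in the spirit of \cite{jz}. The main new ingredients are an isoperimetric inequality which survives in unknown quotients (Proposition \ref{step}) and the detection of central elements in finite quotients (Lemma \ref{detect}).

Let $F$ be the free group on $x,y$, and let $|w|$ denote the length of $w\in F$. A quotient $\Delta=F/M$ acts on the left on its Cayley graph. We write $[w]\in(\Z\Delta)^2$ for the $1$-chain of the path that starts at $1$ and is labelled by $w$. The map $w\mapsto[w]$ identifies $M/M'$ with the group of integral cycles of the graph. If $v$ is a function on $\Delta$, then $dv$ assigns to each edge the increment of $v$ along it.

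We use the basic properties of the von Neumann dimension of Hilbert $\Delta$-modules \cite[Chapter 1]{lueck}: it is additive, it is continuous on increasing unions, and only the zero module has dimension zero. The rank of a bounded equivariant operator is the dimension of the closure of its image. A matrix $T$ over $\Z F$ defines such an operator over $\Delta$, and we denote its rank by $\rk_\Delta T$. For finite $\Delta$ this is the usual rank divided by $|\Delta|$. Let $\beta(\Delta)$ be the dimension of the closed span of the cycles in the real Hilbert space $\ell^2(\Delta)^2$, and let $\mathcal C(\Delta)$ be the orthogonal complement of this span. Thus $\mathcal C(\Delta)$ consists of the square-summable cochains of the form $dv$. If $\Delta$ is finite, then $\beta(\Delta)>1$.

We write $\Delta_i\to\Delta$ if for every $w\in F$ and all large $i$ the word $w$ is trivial in $\Delta_i$ precisely when it is trivial in $\Delta$. The following fact is standard.

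\begin{lemma}\label{semi} If $\Delta_i\to\Delta$, then $\rk_\Delta T\leq\liminf\rk_{\Delta_i}T$.
\end{lemma}
\begin{proof} The spectral measures of $T^*T$ are supported in a fixed bounded interval, and each moment of the measure for $\Delta_i$ is eventually equal to that for $\Delta$. So the measures converge weakly. The rank is the measure of the open set $(0,\infty)$.
\end{proof}

Fix odd integers $q_i>1$ with $q_i\to\infty$, and put
$$F_0=F,\qquad F_i=F_{i-1}'F_{i-1}^{q_i}.$$
Given $r_1,\dots,r_k\in F$ and positive integers $n_1,\dots,n_k$, let $z_j=r_j^{n_j}$ and let $R_k$ be the normal closure of $z_1,\dots,z_k$. Put
$$N_k=\bigcap_iF_iR_k,\qquad\Gamma_k=F/N_k,\qquad\varepsilon_k=\sum_{j\leq k}1/n_j.$$
We call these data a \emph{system} if, for some $m_k$, each $r_j$ has order exactly $n_j$ in $F/F_{m_k}R_k$.

Let $\Delta=F/M$, where $N_k\leq M\leq F_{m_k}R_k$. A \emph{cell of type $j$} is a coset $Y=g\gen{r_j}$ in $\Delta$, labelled by $j$. Its boundary is the cycle
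$$\partial Y=g[z_j]=\sum_{h\in Y}h[r_j].$$

\begin{lemma}\label{beta} For every system we have $\beta(\Gamma_k)\leq\varepsilon_k$.
\end{lemma}
\begin{proof} Take finitely many words $w\in N_k$, of length at most $\ell$, and let $T$ be the matrix with rows $[w]$. It suffices to show that $\rk_{\Gamma_k}T\leq\varepsilon_k$. Let $i\geq m_k$, $K=F_iR_k$ and $Q=F/K$. The group $Q$ has $\varepsilon_k|Q|$ cells. Since $w\in K'K^{q_{i+1}}R_k$, all translates of $[w]$ in $(\Z Q)^2$ are combinations of cell boundaries modulo $q_{i+1}$. Suppose that the integer matrix formed by these translates has rank $\rho>\varepsilon_k|Q|$. A nonzero minor of order $\rho$ is divisible by $q_{i+1}^{\rho-\varepsilon_k|Q|}$, and by Hadamard's inequality its absolute value is at most $\ell^{2|Q|}$. Hence
$$\rk_QT\leq\varepsilon_k+2\log\ell/\log q_{i+1},$$
and Lemma \ref{semi} applies.
\end{proof}

A \emph{norm} on an abelian group $A$ is a symmetric subadditive function $|\cdot|\colon A\to[0,\infty)$ that vanishes precisely at $0$. For an $A$-valued function $c$ we put $\|c\|^2=\sum_g|c(g)|^2$. A \emph{$2$-chain} assigns an element of $A$ to each cell. We regard it as a tuple $c=(c_1,\dots,c_k)$ of functions $\Delta\to A$ with $c_j(gr_j)=c_j(g)$, so that
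$$\partial c=\sum_j\sum_{g\in\Delta}c_j(g)\,g[r_j],\qquad\|c\|^2=\sum_j\|c_j\|^2.$$
Note that $\|\partial c\|\leq\sum_j|r_j|\,\|c_j\|$.

We call a system \emph{good} if $m_k$ and constants $C\geq1$ and $b\in(\varepsilon_k,1)$ can be chosen with the following property. Whenever $\Delta=F/M$, $N_k\leq M\leq F_{m_k}R_k$ and $\beta(\Delta)\leq b$, the inequality
\begin{equation}\label{iso}
\|c\|\leq C\|\partial c\|
\end{equation}
holds for all finitely supported $2$-chains on $\Delta$ with values in any normed abelian group. The property persists when $m_k$ is increased. The empty system is good.

Until the proof of Theorem \ref{main} we fix a good system and write $\Gamma=\Gamma_k$. By Lemma \ref{beta}, inequality \eqref{iso} holds in $\Gamma$. We will need Gersten's homological criterion for hyperbolicity \cite{gersten}. It says that a finitely generated group is hyperbolic if its Cayley graph has a finite set of loops such that every integral cycle $\zeta$ is a sum of $O(\|\zeta\|_1)$ translates of these loops and their negatives.

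\begin{lemma}\label{structure} The following statements hold.
\begin{enumerate}
\item[(i)] The boundaries of the cells form a $\Z$-basis of the group of integral cycles of $\Gamma$, and $\beta(\Gamma)=\varepsilon_k$.
\item[(ii)] Every subgroup of prime order in $\Gamma$ fixes exactly one cell.
\item[(iii)] The group $\Gamma$ is infinite and hyperbolic. Every element of infinite order is a power of an element $r$ such that $\gen{r,ara^{-1}}$ is non-amenable for all $a\in\Gamma\setminus\gen r$.
\end{enumerate}
\end{lemma}
\begin{proof} We first show that a square-summable real $2$-chain $c$ has finite support whenever $\partial c$ does. For $s>0$ equip $\R$ with the norm $\min(|\cdot|/s,1)$. By continuity, \eqref{iso} holds for $c$ with this norm. Letting $s\to0$ we obtain
$$|\operatorname{supp}c|\leq C^2|\operatorname{supp}\partial c|.$$

For the usual norm, \eqref{iso} says that $\partial$ is injective with closed image on the space of square-summable real $2$-chains. This space has dimension $\varepsilon_k$. By Lemma \ref{beta} the image is the whole closed span of the cycles. Thus every integral cycle is $\partial c$ for a unique square-summable $c$, and $c$ has finite support. Applying \eqref{iso} with $A=\R/\Z$ we see that $c$ is integral. This proves (i).

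Let $P$ be the permutation module on the cells. By (i) the sequence
$$0\to P\to(\Z\Gamma)^2\to\Z\Gamma\to\Z\to0$$
is exact. If $S\leq\Gamma$ has prime order $p$, then dimension shifting in Tate cohomology gives $\hat H^2(S,P)\cong\hat H^0(S,\Z)=\Z/p$. The left-hand side has one summand $\Z/p$ for each cell fixed by $S$. This proves (ii).

The group $\Gamma$ is infinite because $\beta(\Gamma)<1$. Inequality \eqref{iso} for $A=\Z$ with the norm $|\cdot|^{1/2}$ verifies Gersten's criterion. By (ii), the group $\Gamma$ has no involutions, since the $n_j$ are odd, and its subgroups of prime order have finite normalizers. So every infinite virtually cyclic subgroup is cyclic. In a hyperbolic group an element of infinite order lies in a unique maximal virtually cyclic subgroup, which is self-normalizing. We take for $r$ a generator of this subgroup. If $a\notin\gen r$, then $\gen{r,ara^{-1}}$ is not virtually cyclic and hence contains a non-abelian free group.
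\end{proof}

In the next three statements $r\in F$ is a word whose image in $\Gamma$ is as in Lemma \ref{structure}(iii).

\begin{lemma}\label{height} There is a function $u\colon\Gamma\to\R$ such that $u(rg)=u(g)+1$ for all $g$ and $du$ is square-summable over the set of $\gen r$-orbits of edges.
\end{lemma}
\begin{proof} The group $\gen r$ acts freely on vertices, edges and cells. Consider the quotient complex. Lift a finitely supported $2$-chain $\bar c$ of the quotient to a chain $c$, using one cell from each orbit, and put $c^{(n)}=\sum_{0\leq i<n}r^ic$. Then $\|c^{(n)}\|^2=n\|\bar c\|^2$ and $\|\partial c^{(n)}\|^2=n\|\partial\bar c\|^2+O(1)$. So \eqref{iso} holds in the quotient. As in the previous proof, $\partial$ has closed image on the square-summable real chains of the quotient, and such a chain has finite support if its boundary does.

Suppose that the loop defined by $[r]$ belongs to this image. Then $[r]=\partial c+(r-1)\zeta$ for a finitely supported $2$-chain $c$ and a finitely supported $1$-chain $\zeta$ on $\Gamma$. Taking boundaries and cancelling $r-1$, which is not a zero divisor, we find that the boundary of $\zeta$ is a single vertex. This is absurd.

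Hence the quotient carries a square-summable cochain that vanishes on the boundaries of cells and equals $1$ on the loop. By Lemma \ref{structure}(i) its lift is of the form $du$. The function $u(rg)-u(g)$ is constant, and its value at $g=1$ is $1$.
\end{proof}

The proof of the next lemma uses ideas from \cite{pt} and \cite{lpv}.

\begin{lemma}\label{orth} Suppose that the image of $a\in F$ in $\Gamma$ is not in $\gen r$. Then there are $\gamma>0$ and $m$ with the following property. Let $\Delta=F/M$, where $N_k\leq M\leq F_mR_k$ and $\beta(\Delta)\leq\varepsilon_k+\gamma$, and let $r$ have finite order $n$ in $\Delta$. If $\varphi\geq0$ is a finitely supported function on $\Delta$ with $\varphi(gr)=\varphi(g)$, then
$$\sum_{g\in\Delta}\varphi(g)\varphi(ga)\leq\sqrt{8/(\gamma n)}\,\|\varphi\|^2.$$
\end{lemma}
\begin{proof} Put $s=ara^{-1}$. For a quotient $\Delta$ of $\Gamma$ define $\rho_\Delta\colon\mathcal C(\Delta)\to\ell^2(\Delta)^2$ by
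$$\rho_\Delta(dv)(g)=\bigl(v(gr)-v(g),\,v(gs)-v(g)\bigr).$$
Let $T$ be the matrix with rows $[z_1],\dots,[z_k],[r],[s]$. Then
$$\rk_\Delta T\leq\beta(\Delta)+\rk\rho_\Delta,$$
with equality for $\Delta=\Gamma$ by Lemma \ref{structure}(i).

We claim that $\rk\rho_\Gamma>1$. Since $\gen{r,s}$ is non-amenable, the operator $\psi\mapsto\rho_\Gamma(d\psi)$ is bounded below on $\ell^2(\Gamma)$. So its image is closed and has dimension $1$. Take $u$ from Lemma \ref{height} and let $v=\max(0,\min(u,1))$. The sum of $|dv|$ over the $\gen r$-orbit of an edge $e$ is $|du(e)|$, whence $dv\in\mathcal C(\Gamma)$. If $\rho_\Gamma(dv)=\rho_\Gamma(d\psi)$ with $\psi\in\ell^2(\Gamma)$, then $v-\psi$ is constant on $\gen r$. This is impossible, because $v(r^i)=1$ and $v(r^{-i})=0$ for large $i$. The claim follows.

Choose $\gamma>0$ with $\rk\rho_\Gamma>1+2\gamma$. By Lemma \ref{semi}, if $m$ is large, then every $\Delta$ as in the statement satisfies $\rk_\Delta T>\varepsilon_k+1+2\gamma$. Therefore $\rk\rho_\Delta>1+\gamma$.

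Let $P_r$ and $P_s$ be the operators of averaging over the left cosets of $\gen r$ and $\gen s$ in $\Delta$. Consider the bounded equivariant operator $\xi\colon\mathcal C(\Delta)\to\ell^2(\Delta)$ given by $\xi(dv)=P_rv-P_sv$. If $\xi(dv)=0$, then $\rho_\Delta(dv)=\rho_\Delta(d\psi)$ for $\psi=v-P_rv\in\ell^2(\Delta)$. Hence $\rk\rho_\Delta\leq1+\rk\xi$, and so $\rk\xi>\gamma$.

Form the bipartite multigraph whose vertices are the left cosets of $\gen r$ and those of $\gen s$, with one edge from $g\gen r$ to $g\gen s$ for each $g\in\Delta$. Let $E$ be a finite set of edges and $V$ the set of their endpoints. The restrictions to $E$ of the functions in the image of $\xi$ span a space of dimension at most $|V|$. Compress the orthogonal projection onto the closure of this image to $\ell^2(E)$. The resulting operator has norm at most $1$, rank at most $|V|$ and trace $|E|\rk\xi$. Thus $\gamma|E|\leq|V|$.

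It follows that every finite subgraph has a vertex of degree at most $2/\gamma$. Deleting such vertices one by one, we can orient any finite subgraph so that all outdegrees are at most $2/\gamma$. The indegrees are at most $n$. Define a function $\Phi$ on the vertices by $\Phi(g\gen r)=\varphi(g)$ and $\Phi(g\gen s)=\varphi(ga)$, so that $n\sum\Phi^2=2\|\varphi\|^2$. Orient the subgraph spanned by its support. By the Cauchy--Schwarz inequality,
$$\sum_g\varphi(g)\varphi(ga)\leq\Bigl(\frac2\gamma\sum\Phi^2\Bigr)^{1/2}\Bigl(n\sum\Phi^2\Bigr)^{1/2},$$
which is the required bound.
\end{proof}

\begin{proposition}\label{step} Let $n$ be the order of $r$ in $F/F_mR_k$. If $m$ is large enough, then the system obtained by adjoining $r_{k+1}=r$ and $n_{k+1}=n$ is good.
\end{proposition}
\begin{proof} We have $F_mR_{k+1}=F_mR_k$, so for $m\geq m_k$ we obtain a system with $m_{k+1}=m$. Also $n\to\infty$ as $m\to\infty$. We begin with a construction in $\Gamma$ which does not depend on $m$.

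Put $\tau=1/(8C|r|)$ and take $u$ from Lemma \ref{height}. For a cell $Y$ of $\Gamma$ let $w(Y)=\sum_e|\partial Y(e)|\,|du(e)|$. The function $w$ is square-summable over the $\gen r$-orbits of cells. So we can choose a set $B$ of edges, which is a finite union of $\gen r$-orbits and contains the support of $[r]$, such that
\begin{equation}\label{tail}
\sum w(Y)^2\leq\tau^2,
\end{equation}
the sum being taken over the orbits of cells whose boundary is not supported in $B$.

For $\theta\in[0,1]$ let $v_\theta$ be the characteristic function of $\{g:u(g)\geq\theta\}$. Let $\sigma_\theta$ be the integral cochain that equals $dv_\theta$ on $B$ and $0$ elsewhere. All these cochains are supported in one finite set, and $\sum_{h\in\gen r}\sigma_\theta(h[r])=1$. For an edge $e$, an element $h\in\Gamma\setminus\gen r$ and a cell $Y$, let $\alpha(e)$, $\eta(h)$ and $\kappa(Y)$ be the integrals over $\theta\in[0,1]$ of
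$$|\sigma_\theta(e)|,\qquad|\sigma_\theta(h[r])|,\qquad|\sigma_\theta(\partial Y)|,$$
respectively. The functions $\alpha,\eta,\kappa$ have finite support. We have $\kappa(Y)=0$ if $\partial Y$ is supported in $B$, and always $\sum_i\kappa(r^iY)\leq w(Y)$.

For $j\leq k$ choose representatives $Y_{jl}$ of the orbits of cells of type $j$ that meet the support of $\kappa$. Choose $y_{jl}\in Y_{jl}$ and put $\kappa_{jl}=\sum_i\kappa(r^iY_{jl})$. By \eqref{tail}, $\sum_{j,l}\kappa_{jl}^2\leq\tau^2$. The elements $y_{jl}y_{jl'}^{-1}$ with $l\neq l'$, together with the support of $\eta$, form a finite subset of $\Gamma\setminus\gen r$. Take $\gamma>0$ so small that $\varepsilon_k+\gamma\leq b$ and that, for large $m$, Lemma \ref{orth} applies to a preimage in $F$ of each of these elements. Put $b'=\varepsilon_k+\gamma$. For large $m$ we have $\varepsilon_{k+1}<b'$.

Now let $\Delta=F/M$, where $N_{k+1}\leq M\leq F_mR_k$ and $\beta(\Delta)\leq b'$. Let $c=(c',c_{k+1})$ be a finitely supported $2$-chain on $\Delta$, with $c'=(c_1,\dots,c_k)$, and put $\varphi(g)=|c_{k+1}(g)|$. Since the original system is good,
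\begin{equation}\label{old}
\|c'\|\leq C\|\partial c'\|\leq C\|\partial c\|+C|r|\,\|\varphi\|.
\end{equation}
Pull $c$ and $\partial c$ back to $\Gamma$ and evaluate the translate of $\sigma_\theta$ by $g$ on $\partial c$. This gives
\begin{align*}
\sum_e\sigma_\theta(e)\,\partial c(ge)=c_{k+1}(g)&+\sum_{h\notin\gen r}\sigma_\theta(h[r])\,c_{k+1}(gh)\\
&+\sum_Y\sigma_\theta(\partial Y)\,c'(gY),
\end{align*}
where $e$, $h$ and $Y$ range over edges, elements and cells of $\Gamma$. All coefficients are integers. Taking norms and integrating over $\theta$, we obtain
$$\varphi(g)\leq\sum_e\alpha(e)|\partial c(ge)|+\sum_h\eta(h)\varphi(gh)+\sum_Y\kappa(Y)|c'(gY)|.$$
Multiply by $\varphi(g)$ and sum over $g\in\Delta$. The first term on the right contributes at most $K\|\varphi\|\,\|\partial c\|$, where $K=\sum_e\alpha(e)$. By Lemma \ref{orth} the second contributes at most $\|\varphi\|^2/2$ if $m$ is large. Since $\varphi(gr)=\varphi(g)$, the third contributes
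$$\sum_{j\leq k}\sum_{g\in\Delta}|c_j(g)|\Psi_j(g),\qquad\text{where }\Psi_j(g)=\sum_l\kappa_{jl}\varphi(gy_{jl}^{-1}).$$
In the expansion of $\sum_j\|\Psi_j\|^2$ the diagonal terms add up to at most $\tau^2\|\varphi\|^2$. By Lemma \ref{orth} the others add up to $O(n^{-1/2})\|\varphi\|^2$, with a constant independent of $m$, $\Delta$ and $c$. So for large $m$ the third contribution is at most $2\tau\|\varphi\|\,\|c'\|$. Using \eqref{old} we conclude that
$$\|\varphi\|\leq2K\|\partial c\|+4\tau\|c'\|\leq(2K+1)\|\partial c\|+\|\varphi\|/2.$$
Thus $\|\varphi\|\leq(4K+2)\|\partial c\|$. Together with \eqref{old}, this proves \eqref{iso} for the new system with a suitable constant.
\end{proof}

The next lemma will make the central extension residually finite.

\begin{lemma}\label{detect} Let $z=z_1^{e_1}\cdots z_k^{e_k}\in F'$, where the integers $e_j$ are not all zero. Then there are $l$, a divisor $q$ of $q_1\cdots q_l$, and an $F$-invariant homomorphism $\chi\colon F_lR_k\to\Z/q$ such that $\chi(z)\neq0$.
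\end{lemma}
\begin{proof} Let $a,b$ be cochains on the Cayley graph of a quotient $\Delta$. For a path $\pi$, let $a_i,b_i$ be their values on the $i$th step of $\pi$, with the sign changed if the edge is traversed backwards. Put
$$S(\pi)=\sum_{i<i'}(a_ib_{i'}-b_ia_{i'}).$$
This is unaffected by backtracking, and
\begin{equation}\label{area}
S(\pi\pi')=S(\pi)+S(\pi')+a(\pi)b(\pi')-b(\pi)a(\pi').
\end{equation}
Let $\pi(g,w)$ be the path from $g$ labelled by $w$. The bilinear form
$$\Omega(a,b)=\sum_{g\in\Delta}S(\pi(g,z))$$
on $\ell^2(\Delta)^2$ is given by a matrix over $\Z F$ that does not depend on $\Delta$. We denote this matrix by $\Omega$ as well.

We claim that $\Omega$ is nonzero on $\mathcal C(\Gamma)$. Choose $j$ with $e_j\neq0$. By \eqref{iso} there is a square-summable cochain $\omega$ that equals $1$ on the boundary of one cell of type $j$ and $0$ on the boundaries of all other cells. By Lemma \ref{structure}(i) it takes integer values on closed paths. So there is a function $\vartheta\colon\Gamma\to\R/\Z$ with $d\vartheta\equiv\omega$. Put
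$$a=d\cos2\pi\vartheta,\qquad b=d\sin2\pi\vartheta.$$
These cochains belong to $\mathcal C(\Gamma)$. On a closed path, $S$ is twice the signed area of a polygon inscribed in the unit circle. Hence it is the value on this path of the cochain $\sin2\pi\omega=2\pi\omega+\mu$, where $\mu$ is absolutely summable. Since $z\in F'$, we have $\sum_g\mu(g[z])=0$. Therefore
$$\Omega(a,b)=2\pi\sum_g\omega(g[z])=2\pi e_jn_j\neq0.$$

Let $D$ be the operator that evaluates a cochain on the cycles $g[z_j]$, and put
$$T=\begin{pmatrix}\Omega&D^*\\D&0\end{pmatrix}.$$
Over any $\Delta$ the kernel of $T$ consists of the pairs $(a,\lambda)$ with $Da=0$ and $\Omega a=-D^*\lambda$. In particular, $\Omega a$ is then orthogonal to $\ker D$. Over $\Gamma$ we have $\ker D=\mathcal C(\Gamma)$ and $\rk D=\varepsilon_k$. By the claim, $\dim\ker T<\dim\ker D+\dim\ker D^*$, that is, $\rk_\Gamma T>2\varepsilon_k$. On the other hand, let $Q=F/F_iR_k$ with $i\geq m_k$. If $\Omega$ vanishes on $\ker D$ over $Q$, then $\rk_QT=2\rk_QD\leq2\varepsilon_k$. So by Lemma \ref{semi}, for some $i$ there are cochains $a,b$ on $Q$ that vanish on the boundaries of all cells and satisfy $\Omega(a,b)\neq0$. We may take them to be integral.

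Choose $l$ such that $q=q_{i+1}\cdots q_l>|\Omega(a,b)|$. If $w\in F_lR_k$, then the values of $a$ and $b$ on each $\pi(g,w)$ are divisible by $q$. It follows from \eqref{area} that
$$\chi(w)=\sum_{g\in Q}S(\pi(g,w))\bmod q$$
is an $F$-invariant homomorphism on $F_lR_k$. By the choice of $q$ we have $\chi(z)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Enumerate the elements of $F$ and start with the empty system. Suppose that a good system of length $k$ has been constructed. Increase $m_k$ so that
\begin{enumerate}
\item[(1)] the ball of radius $k$ in $\Gamma_k$ embeds in $F/F_{m_k}R_k$, and
\item[(2)] $m_k$ is at least the number $l$ given by Lemma \ref{detect}, for each $z$ as in that lemma with all $|e_j|\leq k$.
\end{enumerate}
The infinite hyperbolic group $\Gamma_k$ has elements of infinite order. Take the first word that represents such an element, choose $r$ as in Lemma \ref{structure}(iii), and extend the system by Proposition \ref{step} with $m\geq m_k$.

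Let $N=\bigcup_kN_k$ and $H=F/N$. By construction $H$ is periodic and $N\leq F_{m_k}R_k$ for all $k$. By (1), the group $H$ is infinite and $\bigcap_iF_iN=N$. Passing to the direct limit in Lemma \ref{structure}(i), we obtain
$$N/N'\cong\bigoplus_{j\geq1}\Z[H/\gen{r_j}],$$
where $z_j$ generates the $j$th summand. As in Lemma \ref{structure}(ii), it follows that every subgroup of prime order in $H$ fixes exactly one cell. So it is conjugate into some $\gen{r_j}$ and has finite normalizer. In particular $Z(H)=1$.

Put $G=F/[N,F]$. Then $Z(G)=N/[N,F]$ is free abelian with basis $z_1,z_2,\dots$, and $G/Z(G)=H$. Since $G/G'$ has rank two, $G'\cap Z(G)$ is free abelian of infinite rank.

Suppose that $g\in G$ has prime order $p$. Its image in $H$ also has order $p$. After conjugation we may write $g=r_j^{in_j/p}z$, where $0<i<p$ and $z\in Z(G)$. Then $g^p=z_j^iz^p\neq1$, a contradiction. Thus $G$ is torsion-free.

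An element of $G$ outside $Z(G)$ survives in some $F/F_iN$, and an element outside $G'$ survives in a finite quotient of $\Z^2$. Let $1\neq z\in G'\cap Z(G)$. By (2), for large $k$ Lemma \ref{detect} provides a homomorphism $\chi$ with $\chi(z)\neq0$ whose domain contains $N$. Then $F/\ker\chi$ is a finite quotient of $G$ in which $z$ survives. Thus $G$ is residually finite.

To obtain (a), take $q_i=p^i$. All the finite quotients in the previous paragraph can then be taken to be $p$-groups. The periodic group $H$ is residually a finite $p$-group, and so it is a $p$-group.

To obtain (b), let $d_i=|F:F_{i-1}|+1$ be the rank of the free group $F_{i-1}$. It depends only on $q_1,\dots,q_{i-1}$. So we can choose odd primes $q_1<q_2<\cdots$ with $f(q_i)\geq2+d_i(d_i+1)/2$. Fix a prime $p$. Put $d=d_j$ if $p=q_j$, and $d=0$ if $p$ does not occur in the sequence. For large $i$ the periodic group $F_iN/N$ is residually a finite $p'$-group, hence a $p'$-group. The Sylow $p$-subgroups of $F/F_i$ are elementary abelian of rank $d$. Therefore $r_p(H)\leq d\leq f(p)$.

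Finally, let $\bar G$ be a finite quotient of $G$, let $\bar Z$ be the image of $Z(G)$, and let $P$ be a Sylow $p$-subgroup of $\bar G$. Then $P/(P\cap\bar Z)$ is elementary abelian of rank at most $d$, so $P'$ has rank at most $d(d-1)/2$. The transfer into $P$ shows that $P\cap\bar Z\cap\bar G'\leq P'$. Since $\bar G/\bar G'$ has rank at most two, the rank of $P$ is at most $d+2+d(d-1)/2\leq f(p)$.
\end{proof}

We turn to Theorem \ref{second}, whose proof is elementary and independent of the above. Here the finite abelian factors are lifted to torsion-free modules of finite rank which are divisible by all small primes.

Write $t=y$, $x_1=x$ and $x_{j+1}=t^{-1}x_jt$. Let $V_i=\gen{x_1,\dots,x_i}$, with $V_0=1$, and let $K_0$ be the normal closure of $x$ in $F$. A derivation from $F$ to a right module is a map satisfying $\delta(gh)=\delta(g)h+\delta(h)$. Its values on $x$ and $t$ can be prescribed freely. Its restriction to a normal subgroup that acts trivially is an $F$-equivariant homomorphism.

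\begin{lemma}\label{tower} There are normal subgroups $K_0\geq K_1\geq\cdots$ of $F$, of finite index in $K_0$, primes $p_1<p_2<\cdots$, positive integers $s_i,d_i$, and derivations $\delta_i$ from $F$ to $F/K_{i-1}$-modules $M_i$ with the following properties, where $\lambda_i=(p_i-1)!$.
\begin{enumerate}
\item[(i)] Additively $M_i\cong\Z[1/\lambda_i]^{d_i}$, and $t^{s_i}$ acts on $M_i$ as multiplication by $\lambda_i$.
\item[(ii)] $K_i=\{g\in K_{i-1}:\delta_i(g)\in p_iM_i\}$.
\item[(iii)] $\delta_i(V_{i-1})=0$ and $x_i\notin V_{i-1}K_i$.
\item[(iv)] $f(p)\geq1+2(d_1+\dots+d_i)$ for all $p\geq p_i$.
\end{enumerate}
\end{lemma}
\begin{proof} Suppose that $K_{i-1}$ has been defined. Choose $s_i$ such that $t^{s_i}$ is central in the finite-by-cyclic group $F/K_{i-1}$, and put $d_i=s_i|K_0:K_{i-1}|$. Choose $p_i$, larger than the preceding primes, so that (iv) holds. Then (i) holds for
$$M_i=\Z[1/\lambda_i][F/K_{i-1}]/(t^{s_i}-\lambda_i).$$

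For $i=1$ put $\delta_1(t)=0$ and $\delta_1(x)=1$. For $i>1$ let $W$ be the image of $t^{-1}V_{i-2}t$ in $K_0/K_{i-1}$, and let $\sigma\in M_i$ be the sum of its elements. Put $\delta_i(t)=\sigma$ and $\delta_i(x)=0$. We have
$$\delta_i(x_{j+1})=\delta_i(x_j)t+\sigma(1-x_{j+1}).$$
Hence $\delta_i(x_j)=0$ for $j<i$, and $\delta_i(x_i)=\sigma(1-x_i)$. By (iii) for $i-1$, the image of $x_i$ is not in $W$. Thus in all cases $\delta_i(x_i)\notin p_iM_i$. Define $K_i$ by (ii). Then $\delta_i(V_{i-1}K_i)\subseteq p_iM_i$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}] In the notation of Lemma \ref{tower} put
$$L=\bigcap_iK_i,\qquad J=\{g\in L:\delta_i(g)=0\text{ for all }i\},\qquad G=F/J.$$
If $g\in K_0\setminus J$, then for some $i$ we have $g\in K_{i-1}$ and $\delta_i(g)\neq0$. Since $M_i$ is torsion-free, $g$ has infinite order modulo $J$. Also $\delta_i(g)\notin p_i^eM_i$ for some $e$, so $g$ survives in a finite-by-cyclic quotient of $G$. As $F/K_0$ is infinite cyclic, $G$ is torsion-free and residually finite.

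By (ii) and (iii) we have $V_n\cap K_n\leq L$, so $V_nL/L$ embeds in $K_0/K_n$. Every finite subset of $K_0$ is conjugate into some $V_n$ by a power of $t$. Therefore $K_0/L$ is locally finite. Its finite $p$-subgroups are elementary abelian of rank at most $d_i$ if $p=p_i$, and are trivial for the other primes. By (iii) the group $K_0/L$ is infinite, so it has elements of infinitely many prime orders. Thus $G$ is not a virtually soluble minimax group, and by the Mann--Segal theorem it has infinite upper rank.

Each element of $L$ has a conjugate in some $V_n$ and is therefore killed by $\delta_i$ for all $i>n$. So the derivations embed $A=L/J$, as an $F$-module, in $\bigoplus_iM_i$. In particular $G$ is abelian-by-(locally finite)-by-cyclic.

Fix a prime $p$ and put $d=\sum_{p_i\leq p}d_i$. Let $B$ be the intersection of $A$ with $\bigoplus_{p_i>p}M_i$. Then $A/B$ has rank at most $d$. Every element of $B$ is annihilated by a product of polynomials $t^{s_i}-\lambda_i$ with $p_i>p$. Modulo $p$ such a product is a power of $t$, and hence $B=pB$. So the image of $B$ in any finite quotient of $G$ is a $p'$-group. Adding the contributions of $F/K_0$, $K_0/L$ and $A/B$, we obtain $\ur_p(G)\leq1+2d\leq f(p)$.
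\end{proof}

\end{document}
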